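\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vd}{\vec{d}}
\newcommand{\qm}{\mathtt{?}}

\title{Active Self-Assembly of Shapes and Patterns\\ by Cell Division and a Single Latch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woods, Chen, Goodfriend, Dabby, Winfree and Yin showed that their nubot model of active self-assembly builds any connected computable shape in polylogarithmic expected time, plus the time needed to compute one pixel. They also showed that it builds efficiently computable patterns in polylogarithmic time without leaving the canvas. We give a simpler, self-contained proof of both theorems, with the same bounds on time and states. All growth is done by one sequential routine, in which a cell holding a short tape divides in two. Patterns come from running this routine vertically and then horizontally. Shapes come from running it once and letting the result fold into a square. The folded square is its own synchronization device: it separates into two interlocking combs, and one movement of these combs starts the removal of the unwanted pixels.
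\end{abstract}

\section{Introduction}

An embryo grows quickly because its cells divide everywhere at once and push each other aside to make room. The \emph{nubot} model of Woods, Chen, Goodfriend, Dabby, Winfree and Yin~\cite{nubots} brings this kind of growth into algorithmic self-assembly. Monomers on a triangular grid interact asynchronously in pairs. They change state, appear and disappear, and one monomer can move around another, dragging along everything attached to it.

The two main results of~\cite{nubots} say that this suffices for exponentially fast, general-purpose construction. Suppose that a Turing machine of program size $s$ computes the pixels of a picture. If the picture is a connected shape in a square of $n$ pixels, and a pixel takes time $t$ to compute, then the shape can be built in expected time $O(\log^2 n+t)$. If it is an $n\times n$ colored pattern, and a pixel takes time $O(\log^\ell n)$ and space $O(\log n)$, then the pattern can be built in expected time $O(\log^{\ell+1}n)$, inside its own borders and without synchronization. Both constructions use $O(s+\log n)$ states.

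The original proof for shapes develops a line-growth algorithm, a counter on top of it, and a synchronization routine that grows, shifts and dismantles an auxiliary row of monomers. That routine is called after the counter, after the Turing machines, and in each of $\Theta(\sqrt n)$ folding arms. The proof for patterns adds a second kind of counter, a procedure for rotating counter rows, and a separate argument for side lengths that are not double powers of two.

We simplify this in three ways. First, all growth and computation is done by sequential programs that never wait for each other. One division routine serves both theorems, and one short potential argument gives every time bound. Second, counting, computing and folding run concurrently with no synchronization between them. This is safe because the assembly is always a stack of horizontal layers, so two rows can touch only in their correct relative position. Third, the only synchronization is a single movement of the folded square itself, which we call the \emph{latch}. No auxiliary row is built or removed. The latch also ensures that no movement rule is pending when carving begins, so fragments that drift loose during carving have nothing to obstruct.

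Section~\ref{sec:model} recalls the model and proves two short lemmas about it. Section~\ref{sec:division} gives the division routine. Sections~\ref{sec:shapes} and~\ref{sec:patterns} prove the theorems on shapes and patterns, and Section~\ref{sec:discussion} lists some open questions. We take only definitions from earlier work.

\subsection{Related work}

The closest work is~\cite{nubots} itself, and several of its ideas remain here. These are insertion by means of a temporary bridge, counting by copying a string and adding a bit, folding a line of computed pixels into a zig-zag, using a blocked movement to test that a long structure is complete, deleting a pixel only after its surroundings have bonded, and sharing one tape among $\Theta(\log n)$ pixels of a pattern. Our latch is a two-dimensional version of the shift synchronization of that paper.

Kostitsyna, Wood and Woods~\cite{turning} proved that a line can fold into a zig-zag square asynchronously in logarithmic time, in a restriction of the nubot model without growth or deletion. Their observation that the two halves of such a chain stay on opposite sides of a horizontal line is also the basis of our Lemma~\ref{lem:stack}. Chen, Xin and Woods~\cite{parallel} simulate Boolean circuits with a constant number of states. Chen, Doty, Holden, Thachuk, Woods and Yang~\cite{agitation} build squares by repeatedly doubling a comb, using random agitation in place of movement rules. Almalki, Gupta and Michail~\cite{growth} grow arbitrary shapes exponentially fast in a different model, under centralized control. We know of no other proof of the two nubot theorems.

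Two of our tools are standard elsewhere. Lemma~\ref{lem:time} is a continuous-time multiplicative drift argument~\cite{drift}, and the handshake counters of Section~\ref{sec:carve} are a local synchronizer in the style of Awerbuch~\cite{awerbuch}.

\section{Nubot model description}\label{sec:model}

Monomers occupy distinct points of $\mathbb Z^2$, and each has a state from a finite set. Two points are neighbors if they differ by $\pm\vx$, $\pm\vy$ or $\pm\vw$, where $\vx=(1,0)$, $\vy=(0,1)$ and $\vw=(-1,1)$. We call $\vy$ \emph{vertical}. The points with a given $y$-coordinate form a \emph{level}. Neighboring monomers may be joined by a rigid \emph{bond}. (The model also has flexible bonds, which we do not use.) A configuration is \emph{connected} if its graph of bonds is connected. A shape is connected if it is connected under the neighbor relation.

\subsection{Rules}

A rule $(s_1,s_2,b,\vec u)\to(s_1',s_2',b',\vec u\,')$ applies to two neighboring sites, at most one of them empty, with contents $s_1,s_2$, bond type $b$, and the second site in direction $\vec u$ from the first. If $\vec u\,'=\vec u$, the rule may change states, make or break the bond, and create or delete monomers. A deleted monomer loses its bonds.

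Otherwise the sites hold monomers $A$ and $B$, the vector $\vd=\vec u\,'-\vec u$ is one of the six unit vectors, and we say that the rule \emph{turns} $AB$ from $\vec u$ to $\vec u\,'$. Either monomer may be the one that moves. If $B$ moves, take the smallest set of monomers that contains $B$ and is closed under following bonds other than $AB$ and under stepping to an occupied site in direction $\vd$. If this set contains $A$, the move is \emph{blocked}. If not, the set is translated by $\vd$. If $A$ moves, the same applies with $A,B$ exchanged and $\vd$ negated.

\begin{lemma}\label{lem:turn}
Let $AB$ be a bond in a connected configuration, to be turned with displacement $\vd$.
\begin{enumerate}
\item[(a)] If $AB$ lies on a cycle of bonds, the turn is blocked.
\item[(b)] Suppose that the monomers are partitioned into sets $U\ni A$ and $V\ni B$, that $AB$ is the only bond between $U$ and $V$, and that $V+\vd$ is disjoint from $U$. Then the turn is not blocked, and it translates $V$ by $\vd$ relative to $U$.
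\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the closure follows the cycle to the other end of $AB$. In (b), removing one edge from a connected graph leaves at most two components, so $U$ and $V$ are both connected. Hence the closure of $B$ is exactly $V$, and the closure of $A$ is exactly $U$.
\end{proof}

\subsection{Agitation}

An \emph{agitation} picks a monomer and a direction, forms the same closure using all bonds, and translates it by one unit. It never changes the relative position of two monomers joined by a path of bonds. In particular it merely translates a connected configuration, so it can be ignored as long as the configuration is connected. Our proofs hold with or without agitation.

\subsection{System evolution}

Every applicable rule and every agitation occurs at rate $1$, giving a continuous-time Markov process. A rule set \emph{constructs} a target if, starting from a single seed monomer, the target is the only terminal configuration up to translation. The time of the construction is the time taken to reach it.

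\begin{lemma}\label{lem:time}
Suppose that each reachable configuration has a finite set of \emph{jobs}, each with a positive integer rank and an applicable rule that performs it. Suppose that a transition replaces each job it performs by at most two jobs of smaller rank, and changes the jobs in no other way. Starting with $J$ jobs of rank at most $k$, the expected time until no job remains is $O(k+\log J)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the sum of $4^{\mathrm{rank}}$ over all jobs. A job of rank $r$ is performed at rate at least $1$, and this lowers $\Phi$ by at least $4^r/2$. So $\frac{d}{d\theta}\mathrm E[\Phi]\le-\frac12\mathrm E[\Phi]$, and at time $\theta$ we have $\mathrm E[\Phi]\le J4^ke^{-\theta/2}$. The probability that a job remains is therefore at most $\min(1,J4^ke^{-\theta/2})$. Integrating over $\theta$ gives the bound $2\ln(J4^k)+2$.
\end{proof}

A \emph{wave} is a set of $n^{O(1)}$ tasks, each needing $O(1)$ rule applications, such that every unfinished task has its next rule applicable. By Lemma~\ref{lem:time}, a wave finishes in expected time $O(\log n)$.

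\section{Efficient growth by cell division}\label{sec:division}

A \emph{head} is a finite control stored in the state of a monomer. In one \emph{step} it applies a rule to its own site and a neighboring one. It can read and rewrite the two states, move across, create or delete a monomer, make, break or turn a bond, split into two heads, or vanish. A finite program of such steps is thus a rule set.

A \emph{tape} is a straight path of bonded monomers with its last square marked. Each square holds symbols on a constant number of tracks. A head on a tape is a one-tape Turing machine, and it can add or remove squares at the end. As usual, the program size $s$ of a Turing machine is the number of (state, symbol) entries in its table, so simulating it takes $O(s)$ monomer states and $O(1)$ steps per move.

A \emph{cell} consists of two bonded \emph{spine} monomers $a$ and $b$ at local coordinates $(0,0)$ and $(0,1)$, a tape at $(1,0),\dots,(\lambda,0)$ bonded to $a$, and one head. The head works only on the levels that the cell's spine occupies. A seed can write out any given cell using $O(\lambda)$ steps and $O(\lambda)$ states, with one state for each position.

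\begin{lemma}[Division]\label{lem:divide}
Suppose that a cell has its levels to itself in a connected configuration. With $O(1)$ states, its head can
\begin{enumerate}
\item[(a)] lengthen the cell's spine by one monomer, in $O(1)$ steps;
\item[(b)] replace the cell by two cells, one on top of the other, in $O(\lambda)$ steps. The lower and upper tapes are copies of the old tape, with its first mark $\qm$ replaced by $0$ and by $1$ respectively.
\end{enumerate}
No step is blocked, the configuration stays connected, and the only effect on other monomers is to lift everything above the cell vertically.
\end{lemma}
\begin{proof}
(a) The head does the following.
\begin{enumerate}
\item Create a monomer $c$ at $(1,1)$, bonded to the tape square $(1,0)$.
\item Bond $c$ to $b$, and then break $ab$.
\item Turn $cb$ from $-\vx$ to $\vw$. This moves $b$ to $(0,2)$.
\item Create a monomer at $(0,1)$, bond it to $a$ and $b$, and delete $c$.
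\end{enumerate}
For the turn, let $U$ consist of $c$ and all monomers on levels $\le0$, and let $V$ be the rest. The only bond between them is $cb$, and $V+\vy$ lies on levels $\ge2$. So Lemma~\ref{lem:turn}(b) applies. The new monomer plays the part of $b$ in any further lengthening.

(b) Lengthen twice, so that the spine occupies $(0,0),\dots,(0,3)$. For $j=1,\dots,\lambda$, create a temporary monomer at $(j,1)$, use it to create a copy of square $(j,0)$ at $(j,2)$, bond the copy to $(j-1,2)$, and delete the temporary monomer. At the first $\qm$, write $0$ in the original and $1$ in the copy. Finally return to the spine and split into two heads at $(0,1)$ and $(0,2)$.
\end{proof}

Let every cell divide for as long as its tape contains a $\qm$. A cell with $k$ marks then becomes a \emph{counter}: a stack of $2^k$ cells on a straight spine, in which the $i$th cell from the bottom, $0\le i<2^k$, has the binary digits of $i$ in place of the marks. Each line of descent takes $O((k+1)\lambda)$ steps. The cells never read each other's states, so each can go on to its next task while others are still dividing.

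To time such a process, treat each head as a job whose rank is the largest number of steps left on any of its lines of descent. By Lemma~\ref{lem:time}, \emph{if every line of descent from the seed has at most $K$ steps and no step is blocked, then all heads finish in expected time $O(K)$.}

\section{Computable shapes}\label{sec:shapes}

Write $|n|=\lceil\log_2 n\rceil$.

\begin{theorem}[{\cite[Theorem 6.1]{nubots}}]\label{thm:shape}
Let $S$ be a connected shape inside a $\sqrt n\times\sqrt n$ square. Suppose that a Turing machine $M$ of program size $s$ decides in time $t(|n|)$, from the index of a pixel, whether that pixel is in $S$. Then $S$ can be constructed, with all neighboring monomers bonded, in expected time $O(\log^2 n+t(|n|))$ and with $O(s+\log n)$ states.
\end{theorem}

The proof occupies the rest of this section. Put $N=\lfloor\sqrt n\rfloor$, so that $S\subseteq\{0,\dots,N-1\}^2$, and give pixel $(x,y)$ the index $yN+x$. Any indexing computable in $O(\log^2n)$ steps, such as zig-zag order, would work equally well. Let $m=2^p$ be the least power of two with $m\ge\max(8,N+3)$.

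\subsection{Construction overview}

A counter grows a spine of $m^2$ monomers, and each cell computes the pixels of its own two spine monomers. Finished parts of the spine fold at once into an $m\times m$ box. As the sides of the box come together they are sewn shut, and the rows are cut so as to leave two interlocking combs (Figure~\ref{fig:latch}). A lever between the combs is blocked until this is complete. It then shifts one comb by one unit, which is visible throughout the box. Finally the monomers bond to their neighbors, and those outside $S$ disappear.

\subsection{Counter and Turing machine computations}\label{sec:labels}

Divide the $m^2$ eventual spine monomers, from the bottom up, into \emph{rows} $0,\dots,m-1$ of $m$ consecutive monomers each. Let $f_y$ and $e_y$ be the first and last monomers of row $y$, and call the bond $e_yf_{y+1}$ a \emph{hinge}. The \emph{home} of monomer $j$ of row $y$, for $0\le j<m$, is $(m-1-j,\,y)$ if $y$ is even and $(j,y)$ if $y$ is odd.

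For a monomer with home $(x,y)$, put $x'=x-(y\bmod2)$. Call it a \emph{core} monomer if $1\le x'\le m-3$. Its column after the shift will then be $x'$. Its \emph{label} records
\begin{itemize}
\item the parities of $x$ and $y$;
\item the distances from $(x,y)$ to the four sides of the box, each capped at $4$;
\item the instruction \emph{keep} if $(x'-1,y)\in S$, and \emph{discard} otherwise.
\end{itemize}
There are $O(1)$ labels, and every kept monomer is a core monomer.

The seed writes a cell whose tape holds $2p-1$ marks $\qm$ and the number $N$ in binary. This grows into a counter. Cell $i$ contains spine monomers $2i$ and $2i+1$, and its head computes their two labels. That takes $O(\log^2n)$ steps of schoolbook arithmetic and at most two runs of $M$, with the tape growing to the right as needed. The head then deletes the tape from the far end inward. In its last step it writes both labels and vanishes. Each line of descent has $O(\log^2n+t(|n|))$ steps.

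\subsection{Folding and the latch}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.52]
\begin{scope}
\foreach \y in {0,...,7} {\draw (0,\y)--(7,\y);}
\foreach \y in {2,4,6} {\draw (0,\y)--(0,\y+1);}
\foreach \y in {1,3,5} {\draw (7,\y)--(7,\y+1);}
\draw[line width=2.2pt] (0,0)--(0,1);
\foreach \y in {0,2,4,6} {\draw[densely dotted,thick] (7,\y)--(7,\y+1);}
\foreach \y in {1,3,5} {\draw[densely dotted,thick] (0,\y)--(0,\y+1);}
\foreach \y in {1,3,5,7} {\node at (6.5,\y) {$\times$};}
\foreach \y in {2,4,6} {\node at (0.5,\y) {$\times$};}
\foreach \x in {0,...,7} {\foreach \y in {0,...,7} {\fill (\x,\y) circle (0.12);}}
\node[right] at (7,0) {$f_0$}; \node[left] at (0,0) {$e_0$};
\node[left] at (0,1) {$f_1$}; \node[right] at (7,1) {$e_1$};
\node[right] at (7,2) {$f_2$}; \node[left] at (0,2) {$e_2$};
\node at (3.5,-1.2) {(a)};
\end{scope}
\begin{scope}[xshift=13cm]
\fill[black!12] (0.6,-0.4) rectangle (5.4,7.4);
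\draw (0,0)--(7,0)--(7,7);
\foreach \y in {2,4,6} {\draw (1,\y)--(7,\y);}
\draw (-1,1)--(-1,7);
\foreach \y in {1,3,5,7} {\draw (-1,\y)--(5,\y);}
\draw[line width=2.2pt] (0,0)--(-1,1);
\fill (0,0) circle (0.12);
\foreach \x in {1,...,7} {\foreach \y in {0,2,4,6} {\fill (\x,\y) circle (0.12);}}
\foreach \y in {1,3,5,7} {\fill (7,\y) circle (0.12);}
\foreach \x in {-1,...,5} {\foreach \y in {1,3,5,7} {\draw[fill=white] (\x,\y) circle (0.13);}}
\foreach \y in {2,4,6} {\draw[fill=white] (-1,\y) circle (0.13);}
\node at (3,-1.2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The latch for $m=8$, drawn with perpendicular axes. (a) The folded spine, with the seams dotted, the ties $\tau_2,\dots,\tau_m$ crossed, and the lever $\tau_1$ thick. (b) After the ties are cut and the lever turns, the odd pieces (white) have moved one unit to the left. The core is shaded.}
\label{fig:latch}
\end{figure}

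We single out $m$ spine bonds, called \emph{ties}. The tie $\tau_1$ is the hinge $e_0f_1$, which we also call the \emph{lever}. For $2\le y\le m$, the tie $\tau_y$ joins $e_{y-1}$ to its predecessor. The ties divide the spine into \emph{pieces} $R_0,\dots,R_m$, with $\tau_y$ joining $R_{y-1}$ to $R_y$. Thus $R_y$ is row $y$, apart from a monomer at either end, and $R_m=\{e_{m-1}\}$.

For $0\le y\le m-2$, the \emph{seam} $\sigma_y$ is a new bond from $f_y$ to $e_{y+1}$. It joins $R_y$ to $R_{y+2}$. Labeled monomers obey the following rules.

\begin{description}
\item[Fold.] A bond between labeled monomers of the same row parity is turned from $\vy$ to $\vx$ if the parity is odd, and from $\vy$ to $\vw$ to $-\vx$ if it is even. As the only exception, the bond from $f_2$ to its successor waits until $\sigma_0$ exists.
\item[Sew.] For $y\le m-2$, the monomer $f_y$ bonds, once, to a monomer directly above it that is the last monomer of a row of the other parity.
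\item[Cut.] For $2\le y\le m$, the tie $\tau_y$ is broken once all seams of $R_y$ exist.
\item[Shift.] Once $\sigma_1$ exists, the lever is turned from $\vy$ to $\vw$.
\end{description}

These rules are local, and the labels tell each monomer its part in them. The seams of $R_y$ are $\sigma_{y-2}$, which ends at $e_{y-1}$, and (if $y\le m-2$) $\sigma_y$, which ends at $f_y$. So \textbf{Cut} needs only a flag passed across the hinge from $f_y$ to $e_{y-1}$. Likewise, the exception in \textbf{Fold} needs only a flag from $e_1$ to $f_2$.

A \emph{run} is a set of consecutive labeled monomers of one row that lie in the same relative positions as their homes. A row is \emph{flat} if it is a single run.

\begin{lemma}\label{lem:stack}
Until the shift, the configuration is connected. Each occupied level either belongs to one unfinished cell or holds exactly one run, and the cells and runs are stacked in spine order. Moreover:
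\begin{enumerate}
\item[(a)] Labeled monomers of opposite row parity on consecutive levels are in the same relative position as their homes. In particular, \textbf{Sew} creates only the seams $\sigma_y$, and can create $\sigma_y$ exactly when rows $y$ and $y+1$ are flat.
\item[(b)] No step of a head and no application of \textbf{Fold} is blocked.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of transitions. First, the stack description implies (a). The two runs in question are consecutive along the spine and belong to different rows. So they meet at a hinge, which is still vertical, as it is in the box. If they contain $f_y$ and the last monomer of a row, then they are the whole of rows $y$ and $y+1$. It follows that a seam can join two levels only if a hinge joins them.

Steps of heads are unblocked and preserve the description, by Lemma~\ref{lem:divide}. Next consider folding a bond $AB$, with $A$ on level $h$ and $B$ on level $h+1$. It is not a hinge, so it is the only bond between these levels. Let $U$ be the monomers on levels $\le h$ and $V$ the rest. The turn from $\vy$ to $\vw$ moves $V$ horizontally, so it causes no collision. The other two turns lower $V$ by one level, so a collision could only be between the runs of $A$ and $B$. But the run of $A$ ends at $A$, and the run of $B$ lands just beyond $A$ and continues away from it. So Lemma~\ref{lem:turn}(b) applies, and the two runs merge into one.

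Sewing and cutting move nothing, and it remains to check that cutting preserves connectivity. The broken ties divide the spine into intervals. Each interval after the first begins with some $e_{y-1}$ that is sewn to the earlier monomer $f_{y-2}$. Hence every interval is connected to the first.
\end{proof}

\begin{lemma}[Latch]\label{lem:latch}
The shift can occur exactly when $\tau_2,\dots,\tau_m$ have all been cut. At that point all rows are flat and all seams exist. The shift translates the odd-numbered pieces by $-\vx$ relative to the even-numbered ones.
\end{lemma}
\begin{proof}
Suppose that $\sigma_1$ exists, as \textbf{Shift} requires. Then row $2$ is flat, so $\sigma_0$ exists by the exception in \textbf{Fold}. Suppose that some $\tau_y$ with $y\ge2$ is uncut, and take the least such $y$. For $2\le z\le y-2$ the tie $\tau_z$ is cut, so $\sigma_z$ exists. Thus $\sigma_0,\dots,\sigma_{y-2}$ all exist, and rows $0,\dots,y-1$ are flat. These seams link one end of $\tau_y$ to $R_0$ through even pieces, and the other end to $R_1$ through odd pieces. So the lever lies on a cycle, and it is blocked by Lemma~\ref{lem:turn}(a).

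Now suppose that $\tau_2,\dots,\tau_m$ are cut. Then all seams exist, so all rows are flat and every monomer is at its home. The lever is the only bond between the union $U$ of the even pieces and the union $V$ of the odd pieces. Here
\[
V=\{(0,y):1\le y<m\}\ \cup\ \{(x,y):0\le x\le m-2,\ y\text{ odd}\}.
\]
Every point of $V-\vx$ is in $V$ or outside the box, so Lemma~\ref{lem:turn}(b) applies.
\end{proof}

After the shift, none of these four rules is ever applicable again.

\subsection{Bonding and carving}\label{sec:carve}

Just after the shift, the core monomers fill columns $1,\dots,m-3$ of all $m$ levels. Horizontal neighbors in the core are bonded, and the kept monomers form a translate of $S$. Call a pair of neighboring core monomers on different levels a \emph{rung}. Let $G$ be the fixed graph whose edges are the rungs and the bonds present at this moment. A monomer's label determines the directions in which it has edges of $G$.

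From Figure~\ref{fig:latch}(b), every monomer is within three bonds of the core. For $y<m$, every monomer of $R_y$ is within three bonds of the core of row $y$.

Each labeled monomer is initially asleep, and has a counter set to $0$ for each of its edges in $G$. The remaining rules are as follows.

\begin{description}
\item[Wake.] A monomer wakes if it has an awake neighbor, or a labeled vertical neighbor whose two parities both differ from its own.
\item[Shake.] Suppose that two awake neighbors have counters facing each other with a common value $c<5$, and that neither has a counter below $c$. They increment these two counters, and bond if they are not yet bonded.
\item[Carve.] A discard monomer whose counters all equal $5$ disappears.
\end{description}

By Lemma~\ref{lem:stack}(a), nothing wakes before the shift. After it, vertical neighbors in the core have homes that differ by one in each coordinate, so they can wake each other.

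Carving may detach fragments, which then drift under agitation. We must show that the ends of an unbonded rung cannot drift apart.

\begin{lemma}\label{lem:rung}
After the shift, every handshake is between the two ends of an edge of $G$. While the counter of an edge is below $5$, both of its ends are present, in the same relative position as just after the shift.
\end{lemma}
\begin{proof}
The second claim implies the first for the next handshake, because the site that a counter faces is occupied by the correct partner. So by induction we may assume that all handshakes so far were correct, and prove the second claim. Both ends are present by the rule \textbf{Carve}. All bonds are edges of $G$ in their proper directions, so it suffices to join the ends of each unbonded rung by a path of bonds.

The counters of one monomer differ by at most $1$, since only a smallest counter can increase. An unbonded rung has counter $0$. So a monomer at $G$-distance $d$ from one of its ends has a counter of value at most $d$. Therefore
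\begin{equation}\label{eq:alive}
\text{\emph{all monomers within $G$-distance $4$ of an unbonded rung are present.}}
\end{equation}
Consider an unbonded rung between rows $y$ and $y+1$.

\emph{Case 1: some rung between these rows is bonded.} List the rungs between the two rows from left to right. Consecutive rungs are two sides of a triangle whose third side is horizontal. Walk along row $y$ to the nearest bonded rung in the list, cross it, and walk back along row $y+1$. Every monomer on this walk is within distance $1$ of an unbonded rung. By~\eqref{eq:alive}, the walk is a path of bonds.

\emph{Case 2: no rung between these rows is bonded.} By~\eqref{eq:alive}, the pieces $R_y$ and $R_{y+1}$ are intact, and so is $R_{y-1}$ if $y>0$. We show by induction on $y$ that in this case a path of bonds joins $R_y$ to $R_{y+1}$. For $y=0$ the lever does so. For $y>0$ the seam $\sigma_{y-1}$ joins $R_{y+1}$ to $R_{y-1}$. In turn, $R_{y-1}$ is joined to $R_y$ by a bonded rung or, if there is none, by the induction hypothesis.
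\end{proof}

\subsection{Correctness, time and states}

By Lemma~\ref{lem:stack}(b), all heads finish in expected time $O(\log^2n+t(|n|))$. Whatever remains to be done then finishes in the following constant number of waves:
\begin{enumerate}
\item all folds except the delayed one; then $\sigma_0$; then the flag to $f_2$; then the delayed fold;
\item the other seams; then their flags; then the cuts; then the shift;
\item waking the core, and then the monomers one, two and three bonds from it;
\item for $c=1,\dots,5$ in turn, raising all counters to $c$;
\item deleting the discard monomers.
\end{enumerate}
Once the earlier waves are complete, each unfinished task of the next wave stays applicable until it is done. This follows from Lemmas~\ref{lem:stack} and~\ref{lem:latch} for items 1 and 2, and from Lemma~\ref{lem:rung} for items 3 and 4. For item 5 it holds because \textbf{Carve} applies whatever the neighboring sites contain. The waves therefore add expected time $O(\log n)$.

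The same argument shows that every reachable configuration leads to one in which only the kept monomers remain, with every edge of $G$ between them bonded. Since $S$ is connected, this is a rigid translate of $S$, and no rule applies to it.

The seed uses $O(\log n)$ states, the heads and tapes use $O(s)$, and the labels, flags and counters use $O(1)$. This proves Theorem~\ref{thm:shape}. \qed

\section{Efficient computation of patterns}\label{sec:patterns}

As in~\cite{nubots}, a pattern is drawn on an $n\times n$ canvas with a constant number of colors, and the machine reads its whole input, so that $\ell\ge1$ below.

\begin{theorem}[{\cite[Theorem 7.1]{nubots}}]\label{thm:pattern}
Let $n=2^p$. Suppose that a Turing machine $M$ of program size $s$ computes the color of each pixel of an $n\times n$ pattern from its coordinates, in time $O(\log^\ell n)$ and space $O(\log n)$. Then the pattern can be constructed in expected time $O(\log^{\ell+1}n)$ with $O(s+\log n)$ states. Every reachable configuration fits in a translate of the canvas, and no synchronization is used.
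\end{theorem}

\begin{proof}
Choose a power of two $L=\Theta(\log n)$ such that $L-1$ tape squares hold the input and workspace of $M$. If $L>n$, then $n$ is bounded by a constant, and we grow the pattern directly with one state per pixel. So assume that $L\le n$, in which case $L$ divides $n$.

\emph{Description.} The seed writes a cell with $L-1$ tape squares. The tape holds two $p$-digit fields,
\[
x=(\qm_x)^{p-1}\,0,\qquad y=(\qm_y)^{p-\log_2L}\,0^{\log_2L},
\]
where $\qm_x$ and $\qm_y$ are two kinds of mark. Each head then proceeds as follows.
\begin{enumerate}
\item Divide on the marks $\qm_y$. This gives $n/L$ cells.
\item Lengthen the spine $L-2$ times, counting on the tape. The cell now owns a \emph{strip} of $L$ levels. Copy the tape, one symbol at a time, onto the upper $L-1$ spine monomers, and delete the old tape except for its first monomer. The result is a cell reflected in the line $x=y$, with spine $(0,0),(1,0)$ and tape $(0,1),\dots,(0,L-1)$.
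\item Divide on the marks $\qm_x$, using the reflection of the division routine. (Exchanging $x$ and $y$ is a symmetry of the grid.) This gives $n/2$ cells in each strip, each of width $2$ and height $L$.
\item Fill the cell's second column with monomers bonded to the first. For each of the cell's $2L$ pixels in turn, set the last digit of $x$ and the last $\log_2L$ digits of $y$, run $M$ on a spare track, and carry the answer to that pixel's monomer. Then erase everything except the colors, and vanish.
\end{enumerate}

\emph{Correctness.} Lemma~\ref{lem:divide} covers steps 1 and 2. In step 3 a head stays in its own columns of its own strip, and different strips are bonded to each other only in column $0$. When the head turns $cb$, let $V$ consist of $b$ and the part of the strip in the columns to the right of $b$. Then $cb$ is the only bond leaving $V$, and $V+\vx$ meets no monomer outside $V$. So Lemma~\ref{lem:turn}(b) applies here too. Thus the configuration stays connected and no step is blocked. No head ever waits for another or receives a signal from one, so there is no synchronization. At the end the cells tile the canvas, and the two counters have given each cell its correct coordinates.

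\emph{Space.} The vertical spine is always straight, and nothing lies to its left. In steps 1 and 2, a cell is never taller than the strips it will produce, and its width is at most $L\le n$. In steps 3 and 4, a cell stays in its strip and is never wider than the cells it will produce. So the configuration always fits in an $n\times n$ square.

\emph{Time and states.} On any line of descent, the seed and steps 1--3 take $O(L^2)$ head steps, and step 4 takes $O(L(L+\log^\ell n))$. By Lemma~\ref{lem:time}, the expected time is $O(\log^{\ell+1}n)$. The seed uses $O(\log n)$ states, and everything else uses $O(s)$.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

In both constructions, the $O(\log n)$ term in the number of states is needed only to write the first tape. If that cell is supplied as input, in the manner of~\cite{parallel}, then $O(s)$ states suffice.

We have not improved the time bounds of~\cite{nubots}. For shapes, the $\log^2n$ term comes only from copying tapes and from index arithmetic, since folding, latching and carving take time $O(\log n)$. Can this term be reduced by overlapping the copying done in successive generations?

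The latch is there to keep loose fragments away from unfinished folds. It would be interesting to know whether arbitrary connected shapes can be built in polylogarithmic time, under agitation, with no global signal at all.

\begin{thebibliography}{9}

\bibitem{growth}
N.~Almalki, S.~Gupta and O.~Michail.
On the exponential growth of geometric shapes.
arXiv:2307.04385, 2023.

\bibitem{awerbuch}
B.~Awerbuch.
Complexity of network synchronization.
\emph{Journal of the ACM} 32(4):804--823, 1985.

\bibitem{agitation}
H.-L.~Chen, D.~Doty, D.~Holden, C.~Thachuk, D.~Woods and C.-T.~Yang.
Fast algorithmic self-assembly of simple shapes using random agitation.
In \emph{DNA 20}, 2014. arXiv:1409.4828.

\bibitem{parallel}
M.~Chen, D.~Xin and D.~Woods.
Parallel computation using active self-assembly.
\emph{Natural Computing} 14, 2015. arXiv:1405.0527.

\bibitem{drift}
B.~Doerr, D.~Johannsen and C.~Winzen.
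Multiplicative drift analysis.
\emph{Algorithmica} 64, 2012. arXiv:1101.0776.

\bibitem{turning}
I.~Kostitsyna, C.~Wood and D.~Woods.
Turning Machines: a simple algorithmic model for molecular robotics.
In \emph{DNA 26}, 2020. arXiv:2009.00755.

\bibitem{nubots}
D.~Woods, H.-L.~Chen, S.~Goodfriend, N.~Dabby, E.~Winfree and P.~Yin.
Active self-assembly of algorithmic shapes and patterns in polylogarithmic time.
In \emph{ITCS 2013}, pages 353--354. Full version: arXiv:1301.2626.

\end{thebibliography}

\end{document}
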